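\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\IZFR}{\mathrm{IZF}_{R}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\opens}{\mathcal{O}}
\newcommand{\val}[1]{[\![ #1 ]\!]}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\rk}{\operatorname{rank}}
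\newcommand{\cl}{\mathbf{C}}
\newcommand{\Implies}{\Rightarrow}
\newcommand{\Iff}{\Leftrightarrow}

\begin{document}

\title{Sheaf models without the Collection Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual soundness proof for sheaf models of intuitionistic set theory
needs Collection even to verify Replacement. We show that Replacement
alone suffices for all frames with a convergent base. These include the
countably presented frames and the frames of branches of arbitrary trees.
We then determine exactly the Lawvere-Tierney coverages whose closure
operator preserves smallness. In particular, Powell's Double Complement
Axiom is equivalent to the stability of accessibility under double
negation. We deduce that intuitionistic set theory with Replacement is
closed under Markov's rule and the continuity, fan and bar rules. A
counterexample shows that some hypothesis on the frame is necessary.
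\end{abstract}

\maketitle

\section*{Introduction}

Intuitionistic Zermelo-Fraenkel set theory has two versions. The theory
$\IZFR$ is formulated with Replacement and has the existence
property~\cite{Myhill}. The theory $\IZF$ is formulated with Collection,
proves more, and lacks that property~\cite{FriedmanScedrov}. Sheaf
semantics has been developed for theories of the second kind. Collection
is assumed in the treatment of Heyting-valued
models~\cite{Grayson,Gambino}, and it is one of the axioms for small maps
in Algebraic Set Theory~\cite{JoyalMoerdijk,BergMoerdijkIII}. The general
theorem of Awodey, Gambino, Lumsdaine and Warren on Lawvere-Tierney
sheaves~\cite{AGLW} rests on Collection and on the exactness of the
ambient category.

The reason is easy to state. A set which is uniquely determined inside a
sheaf model has a proper class of names outside it. To verify Replacement
inside, one must therefore collect witnesses which are far from unique.
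The same difficulty affects Friedman's proof of Markov's
rule~\cite{Friedman78} and his interpretation of classical set
theory~\cite{Friedman73}.

Our aim is to find out when this use of Collection can be avoided. We
introduce \emph{convergent bases} of frames, a point-free relative of the
complete sieves of general topology~\cite{CCN}. Our first theorem says
that over a frame with such a base every set has a canonical name, so that
the Heyting-valued model preserves Replacement. No positivity predicate,
supply of points or choice principle is assumed. The theorem covers Cantor
space, Baire space, the real line, and the closed sublocales which underlie
Friedman's proof of Markov's rule. The obvious candidate for a canonical
name lists all the local members of a set, but the recursion defining it
need not be well-founded. We repair this by listing members only over
strictly smaller basic opens.

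Our second theorem concerns an arbitrary Lawvere-Tierney coverage. The
locally small maps of~\cite{AGLW} are all small if and only if
accessibility predicates are closed for the coverage, and in that case
Replacement is again preserved. The necessity of the condition is proved by
applying the first theorem to a frame of branches. For double negation, this
identifies the axiom under which Powell~\cite{Powell} interpreted $\ZF$
in $\IZFR$ as Markov's principle for well-foundedness. That axiom has
recently been studied by Jeon and Hanson~\cite{JeonHanson}. Our third
theorem shows that Replacement is not preserved by sheaves in general. We
also apply the first theorem to the proof theory of $\IZFR$, obtaining
derived rules and the conservativity of arithmetical excluded middle for
$\Pi^0_2$-sentences.

These questions are motivated by the long-standing problem of whether
$\IZFR$ is equiconsistent with $\ZF$. Rathjen has settled its predicative
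analogue~\cite{Rathjen}, and Carneiro a related problem for type theory with
excluded middle~\cite{Carneiro}. We do not solve it. What our results say
about it is explained in Corollary~\ref{cor:finite} and
Remark~\ref{rem:open}.

\section{Heyting-valued models over Replacement}
\label{sec:prelim}

Until Section~\ref{sec:closed} we work in $\IZFR$. Its logic is
intuitionistic, and its axioms are Extensionality, Pairing, Union,
Infinity, Power Set, and the schemes of Separation, $\in$-Induction and
Replacement. The last of these is
\[
(\forall x\in a)(\exists ! y)\,\phi(x,y)\Implies
(\exists b)(\forall x\in a)(\exists y\in b)\,\phi(x,y)\, .
\]
Collection is obtained by writing $\exists$ for $\exists !$. A definable
map between classes is \emph{small} if its fibers are sets. In the
terminology of~\cite{AGLW}, Replacement is the Quotients axiom~(A6) for
these maps, and the axiom we omit is~(A7). We do not assume that classes
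have quotients.

Let $\prec$ be a relation on a set $X$. A subset $Q\subseteq X$ is
\emph{inductive} if it contains $x$ whenever it contains every $y\prec x$.
The least inductive subset is written $\Acc$, and its elements are
\emph{accessible}. An element is accessible if and only if all its
predecessors are. If $\Acc=X$, then set-valued functions on $X$ can be
defined by recursion on $\prec$. The usual proof needs only Separation and
Replacement, since partial solutions of a recursion are unique.

Let $\Omega=\pow(1)$ be the frame of truth values. In the presence of
Separation, Lawvere-Tierney coverages correspond to \emph{nuclei} on
$\Omega$, that is, to inflationary idempotent maps $j:\Omega\to\Omega$
preserving binary meets. The fixed points of $j$ form a frame $\Omega_j$,
whose joins are obtained by applying $j$ to joins in $\Omega$. The
\emph{closure} of a class $A$ is
\[
\cl_j(A)\defeq\{x\mid j(x\in A)\}\, .
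\]
As in~\cite[Section~3]{AGLW}, a map is \emph{locally small} if for each of
its fibers $A$ there is a set $a$ with $a\subseteq A\subseteq\cl_j(a)$.

Let $H$ be a frame. The class $V^H$ of \emph{names} is generated
inductively: a name is a set of pairs $(x,U)$ with $x$ a name and
$U\in H$. Truth values of atomic formulas are given recursively by
\begin{align*}
\val{x\in y}&\defeq\bigvee_{(z,U)\in y}U\wedge\val{x=z}\, ,\\
\val{x=y}&\defeq\bigwedge_{(z,U)\in x}(U\Implies\val{z\in y})\ \wedge
\bigwedge_{(z,U)\in y}(U\Implies\val{z\in x})\, .
\end{align*}
Connectives are interpreted by the operations of $H$, and quantifiers by
meets and joins over all names. These exist by Separation. A formula is
\emph{valid} if its instances have value $\top$. For a set $x$ we put
$\check x\defeq\{(\check y,\top)\mid y\in x\}$. The next proposition is the
part of the soundness theorem of~\cite{Grayson} which does not involve
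Collection.

\begin{proposition}\label{prop:basic}
Intuitionistic logic with equality is sound for $V^H$, and the axioms of
$\IZFR$ other than Replacement are valid.
\end{proposition}

\begin{proof}
The equality laws, Extensionality and $\in$-Induction follow from the
definitions by induction on names. For the other axioms it suffices to
recall that the standard witnesses are explicit. Infinity is witnessed by
$\check\omega$, Pairing by $\{(x,\top),(y,\top)\}$, Union by
$\{(w,U\wedge U')\mid (z,U)\in x,\ (w,U')\in z\}$, and Separation by
$\{(z,U\wedge\val{\phi(z)})\mid(z,U)\in x\}$. Power Set is witnessed by
$\{(y,\val{y\subseteq x})\mid y\subseteq\dom(x)\times H\}$.
\end{proof}

\begin{definition}
The frame $H$ has \emph{canonical names} if there is a class function
$\can$ on $V^H$ such that $\can(x)=\can(y)$ if and only if
$\val{x=y}=\top$.
\end{definition}

Call a set $X$ of names \emph{hereditary} if $\dom(x)\subseteq X$ for all
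$x\in X$. In that case we put $X^+\defeq\pow(X\times H)$, so that
$X\subseteq X^+$. Every name belongs to a hereditary set. The following
lemma says that $X^+$ contains a name for each local member of each of its
elements.

\begin{lemma}\label{lem:restrict}
Let $X$ be hereditary and $z\in X^+$. For every name $w$ there is
$w'\in X^+$ with $\val{w\in z}\leq\val{w=w'}$.
\end{lemma}

\begin{proof}
Let $w'\defeq\{(v,\val{v\in w})\mid v\in X\}$. Then
$\val{w'\subseteq w}=\top$. If $x\in X$ and $(v,U)\in x$, then
\[
\val{w=x}\wedge U\leq\val{v\in w}\leq\val{v\in w'}\, .
\]
Hence $\val{w=x}\leq\val{x\subseteq w'}$, and so
$\val{w=x}\leq\val{w=w'}$. Take the join over $x\in\dom(z)$.
\end{proof}

\section{Convergent bases}
\label{sec:bases}

\begin{definition}\label{def:base}
A \emph{base} of a frame $H$ consists of a set $P$, a relation $\ll$ on
$P$, and a family $([t]\in H\mid t\in P)$ such that $s\ll t$ implies
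$[s]\leq[t]$ and the following hold.
\begin{enumerate}[(B1)]
\item $\bigvee_{t\in P}[t]=\top$.
\item If $U\leq[t]$, then $U=\bigvee\{[s]\mid s\ll t,\ [s]\leq U\}$.
\end{enumerate}
The base is \emph{convergent} if it also satisfies the next condition.
\begin{enumerate}
\item[(B3)] Let $S\subseteq H$, and let $Q\subseteq P$ be inductive for
$\ll$. Suppose that $s\in Q$ whenever $[s]\leq U$ for some $U\in S$. Then
$t\in Q$ whenever $[t]\leq\bigvee S$.
\end{enumerate}
\end{definition}

Condition (B3) is an inductive way of saying that every descending sequence
of basic opens eventually lies inside a member of any given cover. The
classical picture is that of balls in a complete metric space, where
$s\ll t$ means that the closure of $s$ lies in $t$ and that the radius has
been at least halved. We allow distinct elements of $P$ to denote the same
open, and we allow that open to be $\bot$.

We give two families of examples. A \emph{tree} is a set $T$ of finite
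sequences which contains the empty sequence $\langle\rangle$ and is closed
under initial segments. Neither membership in $T$ nor equality of entries
is assumed decidable. The \emph{children} of a node are its one-step
extensions in $T$. If $U\subseteq T$ is closed under extension, let
$\ind(U)$ be the least superset of $U$ which contains a node whenever it
contains all its children. Induction shows that $\ind(U)$ is closed under
extension and that $\ind(U)\cap U'\subseteq\ind(U\cap U')$ for every $U'$
closed under extension. Thus $\ind$ is a nucleus. Its fixed points form the
\emph{frame of branches} $\opens(T)$. Note that $\opens(T)$ is trivial if
and only if $\langle\rangle$ is accessible for the relation of being a
child.

\begin{proposition}\label{prop:tree}
For every tree $T$, the frame $\opens(T)$ has a convergent base.
\end{proposition}

\begin{proof}
Let $P\defeq T$, and let $s\ll t$ mean that $s$ properly extends $t$. Write
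$T_t$ for the set of all extensions of $t$, including $t$, and put
$[t]\defeq\ind(T_t)$. Then $[t]\leq U$ if and only if $t\in U$. We have
$[\langle\rangle]=\top$, which gives (B1). If $U\leq[t]$, then
$U=\ind(U\cap T_t)$, and the children of an element of $U\cap T_t$ are
proper extensions of $t$ lying in $U$. This gives (B2).

Let $S$ and $Q$ be as in (B3), and put $Q'\defeq\{s\mid T_s\subseteq Q\}$.
This set includes $\bigcup S$. If it contains the children of $s$, then $Q$
contains every proper extension of $s$ and hence $s$ itself, so $s\in Q'$.
Therefore $\bigvee S=\ind(\bigcup S)\subseteq Q'\subseteq Q$.
\end{proof}

A frame is \emph{countably presented} if it is presented by generators
$g_n$, for $n\in\omega$, and a sequence of axioms
\begin{equation}\label{equ:axiom}
\bigwedge_{n\in A_k}g_n\ \leq\ \bigvee_{C\in\mathcal C_k}\ \bigwedge_{n\in C}g_n
\qquad(k\in\omega)\, .
\end{equation}
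Here $A_k$ is a finite subset of $\omega$, and $\mathcal C_k$ is an
arbitrary set of finite subsets of $\omega$. Finite sets are given by
lists, so that inclusion between them is decidable. We use the standard
construction of this frame~\cite{FourmanGrayson,Johnstone}. Its elements
are the upward closed sets $U$ of finite sets which are \emph{saturated}:
if $A\supseteq A_k$ and $A\cup C\in U$ for all $C\in\mathcal C_k$, then
$A\in U$. Writing $[A]\defeq\bigwedge_{n\in A}g_n$, we have $[A]\leq U$ if
and only if $A\in U$. Frame maps into a frame $K$ correspond to sequences
in $K$ satisfying~\eqref{equ:axiom}.

\begin{proposition}\label{prop:countable}
Every countably presented frame has a convergent base.
\end{proposition}

\begin{proof}
Let $P$ consist of the pairs $(n,A)$ with $n\in\omega$ and $A$ finite, and
put $[(n,A)]\defeq[A]$. Declare $(m,B)\ll(n,A)$ if $m>n$, $B\supseteq A$,
and for every $k\leq n$ with $A_k\subseteq A$ there is $C\in\mathcal C_k$
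with $C\subseteq B$.

Condition (B1) holds since $[\emptyset]=\top$. If $U\leq[A]$, then $U$ is
the join of the $[B]$ with $B\in U$ and $B\supseteq A$. Applying in turn
the finitely many axioms with $k\leq n$ and $A_k\subseteq A$, we express
each such $[B]$ as the join of the $[B']$ with $B'\supseteq B$ and
$(n+1,B')\ll(n,A)$. This proves (B2).

Let $S$ and $Q$ be as in (B3), and define
\[
W\defeq\{A\mid (n,B)\in Q\text{ for all $n$ and all finite }B\supseteq A\}\, .
\]
This set is upward closed and includes every member of $S$. It suffices to
show that it is saturated, for then $\bigvee S\subseteq W$. Suppose that
$A\supseteq A_k$ and that $A\cup C\in W$ for all $C\in\mathcal C_k$. Let
$B\supseteq A$. If $n\geq k$, every $(m,B')\ll(n,B)$ satisfies
$B'\supseteq A\cup C$ for some $C\in\mathcal C_k$, and so lies in $Q$.
Hence $(n,B)\in Q$. For $n<k$ the same conclusion follows, for all
$B\supseteq A$ at once, by downward induction on $n$. Thus $A\in W$.
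\end{proof}

\begin{example}\label{exa:closed}
The formal versions of Cantor space, Baire space and the Dedekind reals are
countably presented. For a less geometric example, let $p\in\Omega$. The
\emph{closed coverage} of $p$ is the nucleus $q\mapsto p\vee q$, with frame
$H_p\defeq\{q\in\Omega\mid p\Implies q\}$. The interpretation in $V^{H_p}$
is a form of Friedman's translation~\cite{Friedman78}. Suppose that $p$ is
$(\exists k)\,\alpha(k)=1$ for some $\alpha:\omega\to 2$. Then $H_p$ is
presented by the axioms $\top\leq g_k$ and
$\top\leq\bigvee\{\top\mid\alpha(k)=0\}$, and so has a convergent base.
\end{example}

We can now state the main results. They are proved in
Sections~\ref{sec:canonical}, \ref{sec:closure} and~\ref{sec:closed},
respectively.

\begin{theorem}[$\IZFR$]\label{thm:main}
If a frame $H$ has a convergent base, then it has canonical names and every
axiom of $\IZFR$ is valid in $V^H$.
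\end{theorem}

\begin{theorem}[$\IZFR$]\label{thm:closure}
For a nucleus $j$ on $\Omega$, the following are equivalent.
\begin{enumerate}[(i)]
\item The closure of every set is a set. Equivalently, every locally small
map is small.
\item The closure of every singleton is a set.
\item For every relation on a set $X$ and every $x\in X$, if
$j(x\in\Acc)$ then $x\in\Acc$.
\end{enumerate}
If these conditions hold, then $\Omega_j$ has canonical names and every
axiom of $\IZFR$ is valid in $V^{\Omega_j}$.
\end{theorem}

\begin{theorem}\label{thm:negative}
Assume that $\ZF$ is consistent.
\begin{enumerate}[(i)]
\item There is an instance of Replacement which $\IZFR$ does not prove to
be valid in $V^{H_p}$ for all $p\in\Omega$.
\item No formula can be proved in $\IZF$ to define, from suitable
parameters, canonical names for each $H_p$.
\end{enumerate}
\end{theorem}

Let us compare Theorem~\ref{thm:main} with the preservation theorems
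of~\cite{AGLW,BergMoerdijkIII}. Those results are predicative, and they
assume Collection. Ours uses Power Set and Separation and restricts the
frame, but it needs neither Collection nor quotients of classes. The one
quotient that is required, that of names by equality, is constructed.
Theorem~\ref{thm:negative} shows that neither of its two conclusions
extends to all frames.

\section{Canonical names}
\label{sec:canonical}

Fix a frame $H$ with a base $P$, not yet assumed convergent. For a
hereditary set $X$, define a relation on $P\times X^+$ by
\begin{equation}\label{equ:prec}
(s,w)\prec(t,z)\quad\Iff\quad s\ll t\ \text{ and }\ [s]\leq\val{w\in z}\, .
\end{equation}
The main task is to show that all pairs are accessible. This is not a plain
induction on names, because $w$ may be glued from many elements of
$\dom(z)$ and need not be simpler than $z$. Part~(ii) of the next lemma
overcomes this by shifting the opens one step against the names.

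\begin{lemma}\label{lem:shift}
Let $t\in P$ and $z,w\in X^+$.
\begin{enumerate}[(i)]
\item If $(t,z)$ is accessible and $[t]\leq\val{w=z}$, then $(t,w)$ is
accessible.
\item If $(t,z)$ is accessible and $[t]\leq\val{w\in z}$, then $(t,w)$ is
accessible.
\item The set $Q_z\defeq\{s\in P\mid(s,z)\in\Acc\}$ is inductive for $\ll$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the two pairs have the same predecessors.

We prove (ii), for all $w$, by induction on the accessible pair $(t,z)$.
Let $[t]\leq\val{w\in z}$ and $(s,v)\prec(t,w)$. Since $s\ll t$, we have
$(s,w)\prec(t,z)$. We also have $[s]\leq\val{v\in w}$, so the induction
hypothesis for $(s,w)$ shows that $(s,v)$ is accessible. Thus all
predecessors of $(t,w)$ are accessible.

For (iii), suppose that $(s,z)$ is accessible for every $s\ll t$. If
$(s,w)\prec(t,z)$, then $(s,w)$ is accessible by (ii) applied to $(s,z)$.
Hence $(t,z)$ is accessible.
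\end{proof}

Call the base \emph{admissible} if, for every hereditary set $X$, all
elements of $P\times X^+$ are accessible.

\begin{proposition}\label{prop:admissible}
Every convergent base is admissible.
\end{proposition}

\begin{proof}
We show that $Q_z=P$ by induction on the name $z\in X^+$. Let
$(s,w)\prec(t,z)$, and put
\[
S\defeq\{\val{w=x}\mid x\in\dom(z)\}\, .
\]
Then $[s]\leq\val{w\in z}\leq\bigvee S$. Suppose that $[r]\leq\val{w=x}$
with $x\in\dom(z)$. The pair $(r,x)$ is accessible by the induction
hypothesis, so $r\in Q_w$ by Lemma~\ref{lem:shift}(i). Moreover, $Q_w$ is
inductive by Lemma~\ref{lem:shift}(iii). Condition (B3) gives $s\in Q_w$.
Thus every predecessor of $(t,z)$ is accessible, as required.
\end{proof}

\begin{proposition}\label{prop:canonical}
Given an admissible base, there is a class function
$c:P\times V^H\to V^H$ such that
\begin{enumerate}[(i)]
\item $[t]\leq\val{c(t,z)=z}$,
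\item if $[t]\leq\val{z=z'}$, then $c(t,z)=c(t,z')$.
\end{enumerate}
\end{proposition}

\begin{proof}
For hereditary $X$, define $c_X$ on $P\times X^+$ by recursion on $\prec$:
\[
c_X(t,z)\defeq\big\{\big(c_X(s,w),[s]\big)\ \big|\ (s,w)\prec(t,z)\big\}\, .
\]
We prove (i) for $c_X$ by induction on $(t,z)$. If $(s,w)\prec(t,z)$, then
\[
[s]\leq\val{c_X(s,w)=w}\wedge\val{w\in z}\leq\val{c_X(s,w)\in z}\, ,
\]
so $\val{c_X(t,z)\subseteq z}=\top$. Conversely, let $(w,U)\in z$. By (B2),
$U\wedge[t]$ is a join of elements $[s]$ with $s\ll t$. For each of them
$(s,w)\prec(t,z)$, and the induction hypothesis gives
$[s]\leq\val{w\in c_X(t,z)}$. Hence $[t]\leq\val{z\subseteq c_X(t,z)}$.

Next let $X$ and $Y$ be hereditary. We claim that
\begin{equation}\label{equ:indep}
c_X(t,z)=c_Y(t,z')\quad\text{if } z\in X^+,\ z'\in Y^+
\text{ and }[t]\leq\val{z=z'}\, .
\end{equation}
We argue by induction on $(t,z)$, for all $z'$. Let $(s,w)\prec(t,z)$.
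Then $[s]\leq\val{w\in z'}$, so Lemma~\ref{lem:restrict} gives $w'\in Y^+$
with $[s]\leq\val{w=w'}$. We have $(s,w')\prec(t,z')$, and
$c_X(s,w)=c_Y(s,w')$ by the induction hypothesis. If instead we start from
$(s,w')\prec(t,z')$, the same lemma gives $w\in X^+$ with
$[s]\leq\val{w=w'}$. Then $(s,w)\prec(t,z)$, and the induction hypothesis
applies again. The two sets in~\eqref{equ:indep} therefore have the same
elements.

By~\eqref{equ:indep}, the name $c_X(t,z)$ does not depend on the hereditary
set $X$ containing $z$. Call it $c(t,z)$. Then (ii) also follows
from~\eqref{equ:indep}.
\end{proof}

\begin{proposition}\label{prop:replacement}
If $H$ has an admissible base, then it has canonical names and Replacement
is valid in $V^H$.
\end{proposition}

\begin{proof}
Put $\can(z)\defeq\{(t,c(t,z))\mid t\in P\}$. This has the required
property by Proposition~\ref{prop:canonical} and (B1).

Now let $a$ be a name and $\phi(x,y)$ a formula with parameters in $V^H$.
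Write $\psi(x,y)$ for $(\forall y')(\phi(x,y')\Iff y'=y)$. By Separation,
\[
D\defeq\{(x,t)\in\dom(a)\times P\mid(\exists y\in V^H)\ [t]\leq\val{\psi(x,y)}\}
\]
is a set. If $y$ and $y'$ both witness $(x,t)\in D$, then
$[t]\leq\val{y=y'}$ and so $c(t,y)=c(t,y')$. Write $d(x,t)$ for this
uniquely determined name. By Replacement we can form
\[
b\defeq\{(d(x,t),\top)\mid(x,t)\in D\}\, .
\]
Proposition~\ref{prop:canonical}(i) gives $[t]\leq\val{\phi(x,d(x,t))}$
for $(x,t)\in D$. By (B1) and (B2), every element of $H$ is the join of the
$[t]$ below it. For $x\in\dom(a)$ we obtain
\[
\val{(\exists!y)\,\phi(x,y)}=\bigvee\{[t]\mid(x,t)\in D\}
\leq\val{(\exists y\in b)\,\phi(x,y)}\, .
\]
Thus $b$ witnesses the given instance of Replacement.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:basic},
\ref{prop:admissible} and~\ref{prop:replacement}.

\section{Smallness of closures}
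\label{sec:closure}

Fix a nucleus $j$ on $\Omega$. The two formulations of condition (i) of
Theorem~\ref{thm:closure} agree by Separation, since $\cl_j(a)\to 1$ is
locally small for every set $a$. Clearly (i) implies (ii). The next two
lemmas supply the remaining implications.

\begin{lemma}\label{lem:necessary}
If the closure of every singleton is a set, then $j(x\in\Acc)$ implies
$x\in\Acc$.
\end{lemma}

\begin{proof}
Let $\prec$ be a relation on $X$ and let $x\in X$. Consider the tree $T$ of
sequences $\langle x_1,\ldots,x_n\rangle$ with
$x_n\prec\cdots\prec x_1\prec x$, and put $H\defeq\opens(T)$. An induction
in each direction shows that $x$ is accessible if and only if the root of
$T$ is, that is, if and only if $H$ is trivial.

By Propositions~\ref{prop:tree}, \ref{prop:admissible}
and~\ref{prop:canonical}, we can define
$y^*\defeq c(\langle\rangle,y)$ for $y\in V^H$, and $\val{y^*=y}=\top$. If
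$H$ is trivial, then $\val{y=\emptyset}=\top$ and so $y^*=\emptyset^*$.

Now assume $j(x\in\Acc)$. By monotonicity of $j$, we have
$j(y^*=\emptyset^*)$ for every $y$. The names $y^*$ thus lie in
$\cl_j(\{\emptyset^*\})$, and so form a set $K$. The name $K\times\{\top\}$
denotes a universal set in $V^H$. Since Separation is valid, Russell's
paradox gives $\top=\bot$ in $H$. Hence $x\in\Acc$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If condition (iii) of Theorem~\ref{thm:closure} holds, then the closure of
every set is a set.
\end{lemma}

\begin{proof}
It suffices to consider a transitive set $A$. The class $\cl_j(A)$ is then
transitive too. For $x\in\cl_j(A)$ put
\[
\sigma(x)\defeq\{a\in A\mid j(a=x)\}\, .
\]
The values of $\sigma$ form a subset $Z$ of $\pow(A)$. If
$\sigma(x)=\sigma(y)$, then $x\in A$ implies $j(x=y)$. Since $j(x\in A)$,
we get $j(x=y)$. We may therefore define a relation on $Z$ by
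\[
\sigma(y)\prec\sigma(x)\quad\Iff\quad j(y\in x)\, .
\]

We show by $\in$-induction that $\sigma(a)$ is accessible for $a\in A$. Let
$\sigma(y)\prec\sigma(a)$. The induction hypothesis says that $y\in a$
implies $\sigma(y)\in\Acc$. Hence $j(\sigma(y)\in\Acc)$, and so
$\sigma(y)\in\Acc$ by (iii). This completes the induction. For arbitrary
$x\in\cl_j(A)$ we obtain $j(\sigma(x)\in\Acc)$, and another use of (iii)
shows that $\Acc=Z$.

Define $W(z)\defeq\pow\big(\bigcup_{z'\prec z}W(z')\big)$ by recursion on
$z\in Z$. By $\in$-induction, $x\in W(\sigma(x))$ for every
$x\in\cl_j(A)$. Thus $\cl_j(A)$ is a subclass of the set
$\bigcup_{z\in Z}W(z)$.
\end{proof}

\begin{lemma}\label{lem:nucleus}
If condition (iii) of Theorem~\ref{thm:closure} holds, then $\Omega_j$ has
an admissible base.
\end{lemma}

\begin{proof}
Take $P\defeq\{*\}$, with $*\ll*$ and $[*]\defeq\top$. This is a base,
since $U=\bigvee\{\top\mid\top\leq U\}$ for all $U\in\Omega_j$. We show
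that $(*,z)$ is accessible for the relation~\eqref{equ:prec} by induction
on $z\in X^+$. If $(*,w)\prec(*,z)$, then
\[
j\big((\exists x\in\dom(z))\ \val{w=x}=\top\big)\, .
\]
The induction hypothesis and Lemma~\ref{lem:shift}(i) give
$j((*,w)\in\Acc)$, and hence $(*,w)\in\Acc$.
\end{proof}

Together with Propositions~\ref{prop:basic} and~\ref{prop:replacement},
these lemmas prove Theorem~\ref{thm:closure}. Recall that the
\emph{Double Complement Axiom} of~\cite{Powell} asserts that
$\{x\mid\neg\neg(x\in a)\}$ is a set for every set $a$.

\begin{corollary}\label{cor:powell}
Over $\IZFR$, the Double Complement Axiom is equivalent to the statement
that $\neg\neg(x\in\Acc)$ implies $x\in\Acc$, for every relation on a set.
In particular, it implies Markov's principle.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:closure} with $j=\neg\neg$. Given
$\alpha:\omega\to2$, let $m\prec n$ mean that $m=n+1$ and $\alpha(n)=0$.
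Then $0$ is accessible if and only if $\alpha(n)=1$ for some $n$.
\end{proof}

Since $\Omega_{\neg\neg}$ is Boolean, the last part of
Theorem~\ref{thm:closure} recovers Powell's theorem that $\IZFR$ with this
axiom interprets $\ZF$.

\section{Derived rules}
\label{sec:rules}

We now apply Theorem~\ref{thm:main} to provability in $\IZFR$. Let $T$ be
$\omega^{<\omega}$ or $2^{<\omega}$. A set $B\subseteq T$ is an
\emph{inductive bar} if $\bigvee_{t\in B}[t]=\top$ in $\opens(T)$. By
induction, every branch has an initial segment in such a set. For
$T=2^{<\omega}$, the length of that segment can be bounded uniformly. We
write $\bar\alpha n$ for the initial segment of $\alpha$ of length $n$, and
put $U_{n,m}\defeq\bigvee\{[t]\mid t(n)=m\}$.

The first proof combines Friedman's use of relative double
negation~\cite{Friedman78} with a generic truth predicate for arithmetic.
See~\cite{CoquandPalmgren} for a related sheaf model.

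\begin{theorem}\label{thm:arith}
Let $\IZFR^+$ extend $\IZFR$ by a constant $f:\omega\to\omega$ and excluded
middle for formulas arithmetical in $f$. Let $B\subseteq\omega^{<\omega}$
be primitive recursive. If $\IZFR^+$ proves $(\exists n)\,\bar fn\in B$,
then $\IZFR$ proves that $B$ is an inductive bar.
\end{theorem}

\begin{proof}
We argue in $\IZFR$. Consider the arithmetical sentences built with $\neg$,
$\wedge$ and $\exists$ from primitive recursive relations and the relation
$f(x)=y$, with numerals as the only closed terms. Present a frame $H$ by
generators $g_\theta$, one for each sentence, subject to the following
conditions. A primitive recursive atomic sentence has its true value. For
each $n$, the elements $g_{f(n)=m}$ are pairwise disjoint and have join
$\top$. Finally,
\begin{gather*}
g_\theta\wedge g_{\neg\theta}=\bot\, ,\qquad
g_\theta\vee g_{\neg\theta}=\top\, ,\\
g_{\theta\wedge\theta'}=g_\theta\wedge g_{\theta'}\, ,\qquad
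g_{(\exists x)\theta(x)}=\bigvee_n g_{\theta(n)}\, .
\end{gather*}
This is a countable presentation, so $V^H$ satisfies $\IZFR$. Interpret $f$
by the name which contains the pair $(n,m)$ with value $g_{f(n)=m}$.
Induction on formulas gives $\val{\theta(\vec n)}=g_{\theta(\vec n)}$, so
these formulas are decidable in $V^H$. A further induction shows that every
formula arithmetical in $f$ is equivalent there to one of them. Hence $V^H$
satisfies $\IZFR^+$, and the hypothesis gives
\begin{equation}\label{equ:bar}
\bigvee_{t\in B}\ \bigwedge_{n<|t|}g_{f(n)=t(n)}=\top\, .
\end{equation}

Let $R\defeq\bigvee_{t\in B}[t]$ in $\opens(\omega^{<\omega})$. The fixed
points of the nucleus $q(U)\defeq(U\Implies R)\Implies R$ form a complete
Boolean algebra $K$ with least element $R$. Give $f(n)=m$ the value
$q(U_{n,m})$, and extend this to all sentences by the operations of $K$.
These values satisfy the presentation, and so define a frame map $H\to K$.
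It sends the left-hand side of~\eqref{equ:bar} to $q(R)=R$. Therefore
$R=\top$.
\end{proof}

\begin{corollary}\label{cor:markov}
Arithmetical excluded middle is conservative over $\IZFR$ for
$\Pi^0_2$-sentences. In particular, $\IZFR$ is closed under Markov's rule:
if it proves $(\forall x)\neg\neg(\exists y)\,\theta(x,y)$, with $\theta$
primitive recursive, then it proves $(\forall x)(\exists y)\,\theta(x,y)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:arith} to the set of non-empty sequences $t$
satisfying $\theta(t(0),|t|-1)$, and consider the constant branches.
\end{proof}

The next result has no restriction on the complexity of formulas. Rules of
this kind go back to Beeson and Hayashi~\cite{Beeson,Hayashi}. We follow
the method of the double of a formal space, which van den Berg and Moerdijk
used for theories with Collection~\cite{BergMoerdijkRules}. The new point
is that the double has a convergent base.

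\begin{theorem}\label{thm:rules}
Let $N$ be $\omega$ or $2$. If $\IZFR$ proves
$(\forall\alpha\in N^\omega)(\exists n\in\omega)\,\phi(\alpha,n)$, then it
proves that
\[
\{t\in N^{<\omega}\mid(\exists n\in\omega)(\forall\alpha\in N^\omega)
(t\subseteq\alpha\Implies\phi(\alpha,n))\}
\]
is an inductive bar.
\end{theorem}

\begin{proof}
Let $T\defeq N^{<\omega}$. For $U\in\opens(T)$, let $\pt(U)$ be the set of
branches with an initial segment in $U$. This defines a frame map
$\opens(T)\to\pow(N^\omega)$. The double is the frame
\[
H\defeq\{(U,A)\in\opens(T)\times\pow(N^\omega)\mid\pt(U)\subseteq A\}\, ,
\]
with joins and finite meets computed componentwise.

Let $P$ be the disjoint union of $T$ and $N^\omega$, and put
\[
[t]'\defeq([t],\pt[t])\, ,\qquad[\alpha]'\defeq(\bot,\{\alpha\})\, .
\]
The predecessors of $t\in T$ for $\ll$ are its proper extensions and the
branches through it. The only predecessor of a branch is the branch itself.
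Conditions (B1) and (B2) follow from Proposition~\ref{prop:tree}, since
every set of branches is the union of its singletons.

For (B3), let $S=\{(U_i,A_i)\mid i\in I\}$ and $Q$ be given. If
$[\alpha]'\leq\bigvee S$, then $\alpha\in A_i$ for some $i$, and so
$\alpha\in Q$. Suppose that $[t]'\leq\bigvee S$. By the previous case,
every branch through $t$ lies in $Q$. Hence
$\{s\in T\mid T_s\cap T_t\subseteq Q\}$ contains a node whenever it
contains its children. This set includes every $U_i$. It therefore includes
$\bigvee_iU_i$ and contains $t$, so $t\in Q$. By Theorem~\ref{thm:main},
$V^H$ satisfies $\IZFR$.

The second projection $H\to\pow(N^\omega)$ is restriction to the open
$(\bot,N^\omega)$, so it preserves all meets, all joins and implication.
The same holds for the map $e_\alpha:H\to\Omega$ sending $(U,A)$ to the
truth value of $\alpha\in A$. For a name $y$, put
$y^\alpha\defeq\{z^\alpha\mid(z,W)\in y,\ e_\alpha(W)\}$. Then
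$\check x^\alpha=x$. Induction on names and then on formulas gives
\[
e_\alpha\val{\psi(y_1,\ldots,y_k)}\Iff\psi(y_1^\alpha,\ldots,y_k^\alpha)\, .
\]

Let $\gamma$ be the name which contains the pair $(n,m)$ with value
$(U_{n,m},\pt U_{n,m})$. It denotes a function $\omega\to N$, and
$\gamma^\alpha=\alpha$. Write $(U_n,A_n)\defeq\val{\phi(\gamma,\check n)}$.
Then $A_n=\{\alpha\mid\phi(\alpha,n)\}$, and soundness gives
$\bigvee_nU_n=\top$. Since $\pt(U_n)\subseteq A_n$, each $U_n$ is included
in the set in the statement.
\end{proof}

Theorem~\ref{thm:rules} contains the rule of local continuity for numerical
witnesses. For $N=2$ it gives the fan rule: the witness $n$ can provably be
bounded independently of $\alpha$. Taking $\phi(\alpha,n)$ to be
$\bar\alpha n\in B$ gives the bar rule: a definable set which provably
meets every branch is provably an inductive bar.

Our last application shows that Replacement yields the $\Pi^0_2$-theorems
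of $\ZF$ wherever the relevant closed coverage is Boolean.

\begin{corollary}\label{cor:finite}
Suppose that $\ZF$ proves $(\forall x\in\omega)\,u(x)$, where $u$ is
$\Sigma^0_1$. Then $\IZFR$ proves, for all $x\in\omega$,
\[
(\forall q\in\Omega)\big(q\vee(q\Implies u(x))\big)\ \Implies\ u(x)\, .
\]
Consequently, every $\Pi^0_2$-theorem of $\ZF$ holds in every Kripke model
of $\IZFR$ with finitely many nodes.
\end{corollary}

\begin{proof}
The premise makes the frame $H_{u(x)}$ Boolean. By
Example~\ref{exa:closed} and Theorem~\ref{thm:main}, its Heyting-valued
model satisfies $\ZF$, so $\val{u(\check x)}=\top$. But this truth value is
$u(x)$ itself.

If the sentence failed in a finite Kripke model, we could choose an
instance $u(x)$ and a node maximal among those not forcing it. At that
node, any $q$ which is not forced satisfies $q\Implies u(x)$. At later
nodes $u(x)$ is forced. The node therefore forces the premise, and hence
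$u(x)$, a contradiction.
\end{proof}

\section{Arbitrary closed coverages}
\label{sec:closed}

To prove Theorem~\ref{thm:negative} we use Kripke models with two nodes
$0<1$, constructed in $\ZFC$. They are instances of the gluing construction
which underlies Myhill's proof of the existence property~\cite{Myhill}.

Let $M$ be a transitive model of a sufficiently large finite part of $\ZF$.
For $a\in M$ define recursively
\[
D(a)\defeq\Big\{(a,X)\ \Big|\ X\subseteq\bigcup_{b\in a}D(b)\Big\}\, ,
\]
and let $D\defeq\bigcup_{a\in M}D(a)$. Call $a$ the \emph{label} of
$(a,X)$. The structure at node $1$ is $M$. The domain at node $0$ is $D$,
where equality is identity and the members of $(a,X)$ are the elements of
$X$. The transition map sends an element to its label.

\begin{lemma}\label{lem:glue}
Any given finite set of axioms of $\IZFR$ is forced, provided that $M$
satisfies enough of $\ZF$. If $M=V$, then Collection is forced as well.
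\end{lemma}

\begin{proof}
Only node $0$ needs attention. Extensionality holds since $(a,X)$ is
determined by its members at the two nodes. The $\in$-Induction scheme
follows by induction on the rank of labels, first at node $1$ and then at
node $0$. The pair of $x$ and $y$, with labels $a$ and $b$, is
$(\{a,b\},\{x,y\})$. The union and power set of $(a,X)$ are
\[
\Big(\bigcup a,\ \bigcup_{(b,Y)\in X}Y\Big)\, ,\qquad
\big(\pow^M(a),\ \{(b,Y)\in D\mid b\subseteq a,\ Y\subseteq X\}\big)\, .
\]
Infinity is witnessed by $\tilde\omega$, where
$\tilde a\defeq(a,\{\tilde b\mid b\in a\})$. Separation is witnessed by
\[
\big(\{b\in a\mid M\models\phi(b)\},\ \{x\in X\mid 0\Vdash\phi(x)\}\big)\, ,
\]
which lies in $D$ by persistence.

Suppose that node $0$ forces $(\forall x\in(a,X))(\exists!y)\,\phi(x,y)$.
Let $b\in M$ be the image of $a$ under the function defined by $\phi$ in
$M$. By uniqueness at node $1$, every witness at node $0$ has its label in
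$b$. Hence $(b,\bigcup_{b'\in b}D(b'))$ is the required bound. If $M=V$ and
uniqueness is not assumed, use Collection in $V$ to choose $b$ containing
witnesses for node $1$ and labels of witnesses for node $0$.
\end{proof}

Let $p$ be the truth value $(\{\emptyset\},\emptyset)$, which is true at
node $1$ only. Define a map on $D$ by $|(a,X)|\defeq\{|x|\mid x\in X\}$.
Its range is $V_\delta$, where $\delta$ is the height of $M$, or $V$ if
$M=V$. Indeed, the rank of $|x|$ is at most that of the label of $x$.
Conversely, $s\in V_\delta$ is the image of
$\hat s\defeq(\rk s,\{\hat r\mid r\in s\})$.

\begin{lemma}\label{lem:closedpart}
Let $\val{\cdot}$ denote the interpretation in $V^{H_p}$, computed in the
Kripke model. For $x_1,\ldots,x_k\in D$,
\[
0\Vdash\val{\phi(\check x_1,\ldots,\check x_k)}=\top
\quad\Iff\quad V_\delta\models\phi(|x_1|,\ldots,|x_k|)\, .
\]
\end{lemma}

\begin{proof}
In $H_p$, meets and implication are those of $\Omega$, the least element is
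$p$, and joins are obtained by disjoining $p$. For a name $y$, put
$y^\flat\defeq\{z^\flat\mid(z,U)\in y,\ U=\top\}$. Induction on $y$ shows
that $y$ is equal, with value $\top$, to the check name of $y^\flat$.
Quantifiers may therefore be restricted to check names.

At node $1$ every formula has value $\top$. It follows that at node $0$
the assertions $\val{\phi}=\top$ obey the classical truth clauses for
connectives and quantifiers. The recursive clauses for membership and
equality become those for $|x|\in|y|$ and $|x|=|y|$. The result follows by
induction on ranks for atomic formulas, and then on formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
For (i), consider Replacement on $\omega$ for the formula, with parameter
$r$, saying that $y$ is an ordinal isomorphic to the set of
$r$-predecessors of $x$. Suppose that $\IZFR$ proved this instance valid in
every $V^{H_p}$. By reflection, $\ZFC$ provides a countable transitive $M$,
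of limit height $\delta>\omega$, whose Kripke model forces the finitely
many axioms used in that proof and in Lemma~\ref{lem:closedpart}. The
instance would then hold in $V_\delta$. But $V_\delta$ contains a
well-order $r$ of $\omega$ of type $\delta$. It contains the isomorphisms
of the proper initial segments of $r$ with ordinals, and no set containing
all those ordinals. This would be a contradiction in $\ZFC$.

For (ii), take $M=V$, so that the Kripke model satisfies $\IZF$. Suppose
that node $0$ forces $\can$ to give canonical names for $H_p$. At node $1$
the function $\can$ is constant, say with value $a$. All its values at node
$0$ therefore lie in the set $D(a)$. By Lemma~\ref{lem:closedpart}, it
takes distinct values on the check names of $\hat s$ for distinct sets $s$.
This is impossible.
\end{proof}

\begin{remark}\label{rem:open}
Part (ii) shows that the category of classes of a model of $\IZF$ need not
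be exact. Part (i) shows that the restriction to $\Sigma^0_1$ propositions
in Example~\ref{exa:closed} cannot simply be dropped.

By Proposition~\ref{prop:replacement}, any non-trivial Boolean frame with
an admissible base interprets $\ZF$. To establish the equiconsistency of
$\IZFR$ and $\ZF$ it would thus suffice to add such a frame consistently,
for example by making accessibility stable under double negation. We have
not been able to do this. In the other direction,
Corollary~\ref{cor:finite} shows that no Kripke model with finitely many
nodes can separate the two theories by a $\Pi^0_2$-sentence, and in
particular by a consistency statement.
\end{remark}

\end{document}
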